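\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremintr}{Theorem}
\newtheorem{questionintr}[theoremintr]{Question}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\TT}{\mathfrak{T}}

\begin{document}

\title{Lower bounds for the exponent in the Rost nilpotence theorem}
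\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective homogeneous variety. By the Rost nilpotence theorem, an endomorphism of the Chow motive of $X$ that vanishes over a field extension is nilpotent. The known proofs give an exponent that grows with $X$. We show that no uniform exponent exists, even for Severi--Brauer varieties of algebras of a fixed prime exponent. To do so, we construct a surjection from the endomorphism ring of such a motive onto a truncated divided power algebra. For generically split varieties we determine the order of growth: the optimal exponent is linear in the dimension $d$, and with coefficients modulo $2$ it equals $d+1$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The Chow motive $M(X)$ of a projective homogeneous variety $X$ over a field $F$ is usually studied by passing to $\overline X=X_{\overline F}$, whose motive is a sum of Tate motives. The information lost on the way is the ideal
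$$\NN(X):=\mathrm{Ker}\bigl(\End(M(X))\to\End(M(\overline X))\bigr),$$
which is the torsion subgroup of $\CH^{\dim X}(X\times X)$. Markus Rost proved that $\NN(X)$ consists of nilpotent elements if $X$ is a quadric \cite{Rost}. The result was extended to all projective homogeneous varieties by Chernousov--Gille--Merkurjev \cite{CGM} and Brosnan \cite{Brosnan}, and to generically split motives by Vishik--Zainoulline \cite{VZ}. It allows one to lift idempotents and isomorphisms, and for this reason it underlies most of the known motivic decompositions, see e.g., \cite{EKM,PSZ}.

We denote by $\nu(X)$ the least $m\geq1$ such that $\NN(X)^m=0$, and by $\nu_p(X)$ the analogous number for motives with coefficients in $\Fp$. The proofs mentioned above use a filtration by dimension of support, and so the exponents they provide grow with $\dim X$. It is natural to ask whether this growth is real.

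\begin{questionintr}\label{question}
Is $\nu(X)$ bounded independently of the projective homogeneous variety $X$? If not, how fast can it grow with the dimension?
\end{questionintr}

We have not found an answer in the literature. Non-zero torsion in Chow groups is well known for quadrics \cite{Kar_quadrics} and for Severi--Brauer varieties \cite{Kar_indec,Kar_codim2}, but much less is known about products of torsion classes. The closest result known to us is due to Nobuaki Yagita \cite{Yagita}, who found twisted flag varieties for which the square of the torsion ideal of the Chow ring is non-zero.

Our first result answers the first part of Question \ref{question} in the negative. Let $\Gamma_q$, for a power $q$ of $p$, be the truncated divided power algebra over $\Fp$. It has the basis $w^{[a]}$, $0\leq a<q$, and the multiplication $w^{[a]}w^{[c]}=\binom{a+c}{a}w^{[a+c]}$, where $w^{[a]}=0$ for $a\geq q$.

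\begin{theoremintr}\label{main_SB}
Let $p$ be a prime and let $n\geq2$. Every field has an extension $F$ with a central division $F$-algebra $A$ of degree $p^n$ and exponent $p$ such that the following holds for $X=\SB(A)$.
\begin{enumerate}
\item There is a torsion class $t\in\CH^n(X)$ with $t^m\neq0$ whenever $mn<p^{n-1}$.
\item There is a surjective ring homomorphism $\End(M(X))\to\Gamma_{p^{n-1}}$ such that the image of $\NN(X)$ contains $w^{[a]}$ for all $a\geq n$. Consequently,
$$\nu(X)>(p-1)\bigl(n-1-\lceil\log_pn\rceil\bigr).$$
\item Let $X'$ be the variety of flags of right ideals in $A$ of reduced dimensions $1$ and $2$, so that $\dim X'=2p^n-3$. There is $f\in\NN(X')$ with $f^m\neq0$ whenever $mn<p^{n-1}$.
\end{enumerate}
\end{theoremintr}

In particular, already for absolutely simple groups a single endomorphism can have nilpotence exponent at least of order $d/\log d$ in dimension $d$. Recall that a projective homogeneous variety $X$ under a semisimple group $G$ is called \emph{generically split} if $G$ splits over $F(X)$. This class contains the varieties of Theorem \ref{main_SB} and all varieties of Borel subgroups of inner type. For it we also answer the second part of the question.

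\begin{theoremintr}\label{main_growth}
Let $d\geq1$.
\begin{enumerate}
\item For every generically split projective homogeneous variety $X$ of dimension $d$ and every prime $p$, we have $\nu(X)\leq\lfloor d/2\rfloor+1$ and $\nu_p(X)\leq d+1$.
\item There is such a variety with $\nu(X)\geq\lfloor d/6\rfloor+1$.
\item There is such a variety with $\nu_2(X)=d+1$.
\end{enumerate}
\end{theoremintr}

The bound $d+1$ is the one given by Rost's argument (cf.\ \cite{VZ}), and we include it to show that it is optimal. We do not determine the best constant in the integral case, which lies between $1/6$ and $1/2$. We also do not decide whether $\nu(X)$ is bounded when $X$ runs over quadrics alone.

\subsection{Overview of the method}
A torsion cycle vanishes in $\CH^*(\overline X)$, but its lift to the Grothendieck ring need not vanish in $\K_0(\overline X)$. Hence the cycle can be detected on the split form, provided that one controls the image of the topological filtration. This idea, the generic algebra that we use, and the description of its Chow ring by means of a projective bundle are due to Karpenko \cite{Kar_quadrics,Kar_indec,Kar_codim2}.

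We reduce $\K_0(\overline X)$ modulo $p$, where the image of the whole filtration has a very simple form (Proposition \ref{prop:filtration}). After this reduction $\K_0(\PP^{p^n-1})$ is the group algebra of $\Z/p^n$, and composition of correspondences is expressed through shifts and pointwise products of functions on this group. The divided powers in Theorem \ref{main_SB} arise as leading terms of binomial coefficients (Proposition \ref{prop:divided}). For Theorem \ref{main_growth} we use products of quadrics, where the Euler characteristic is enough to detect the relevant cycles.

\section{Preliminaries}

In this section we fix notation and recall the facts on correspondences and Grothendieck rings that are used below.

\subsection{Correspondences}
Let $X$ be a smooth projective geometrically integral $F$-variety of dimension $d$. The group $\CH^*(X\times X)$ is a ring under the composition
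$$g\circ f=\mathrm{pr}_{13*}\bigl(\mathrm{pr}_{12}^*f\cdot\mathrm{pr}_{23}^*g\bigr),$$
and $\End(M(X))=\CH^d(X\times X)$. More generally, a class in $\CH^{d+e}(X\times X)$ is a morphism $M(X)(i)\to M(X)(i+e)$. We refer to \cite[Chapter XII]{EKM} for details.

We regard $\CH^*(X\times X)$ as a $\CH^*(X)$-module via $\mathrm{pr}_1^*$. The projection formula gives
\begin{equation}\label{eq:linear}
g\circ(x\cdot f)=x\cdot(g\circ f)\qquad\text{for } x\in\CH^*(X).
\end{equation}
If $\Delta\colon X\to X\times X$ is the diagonal, then $\Delta_*$ is injective and $\Delta_*(x)\circ\Delta_*(x')=\Delta_*(xx')$.

\subsection{The topological filtration}\label{subsection:filtration}
Let $Z$ be a smooth projective variety. We write $\tau^j(Z)\subset\K_0(Z)$ for the subgroup generated by the classes of coherent sheaves supported in codimension at least $j$. This filtration is multiplicative, and $[V]\mapsto[\OO_V]$ defines a surjective ring homomorphism
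$$\varphi\colon\CH^*(Z)\to\bigoplus_j\tau^j(Z)/\tau^{j+1}(Z)$$
that commutes with flat pullbacks and proper pushforwards, see \cite[Examples 15.1.5 and 15.3.6]{Fulton}. In particular, $\varphi$ respects composition of correspondences, defined on $\K_0(X\times X)$ by the same formula as above.

A \emph{lift} of $x\in\CH^j(Z)$ is an element of $\tau^j(Z)$ representing $\varphi(x)$. For example, $1-[L^{-1}]$ is a lift of $c_1(L)$ for a line bundle $L$, and a product of lifts is a lift of the product. Descending induction on $j$ gives the following.

\begin{lemma}\label{lemma:lifts}
Suppose that the group $\CH^*(Z)$ is generated by homogeneous elements $x_\alpha$, and choose lifts $\tilde x_\alpha$. Then $\tau^j(Z)$ is generated by those $\tilde x_\alpha$ for which $x_\alpha$ has codimension at least $j$.\qed
\end{lemma}

\subsection{Severi--Brauer varieties}\label{subsection:SB}
Let $A$ be a central simple $F$-algebra of degree $N\geq2$ and let $X=\SB(A)$. We have $\overline X=\PP^{N-1}$ and $\K_0(\overline X)=\Z[\xi]/(1-\xi)^N$, where $\xi=[\OO(-1)]$. We use the following standard facts.
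\begin{enumerate}
\item[(a)] The image of $\K_0(X)\to\K_0(\overline X)$ is generated by the classes $\ind(A^{\otimes j})\,\xi^j$ for $0\leq j<N$, see \cite[\S8]{Quillen}.
\item[(b)] There is a vector bundle $\mathcal I$ on $X$ such that $\mathcal{E}nd(\mathcal I)\cong A\otimes\OO_X$. Therefore, for every $j\geq1$ the projection $X\times\SB(A^{\otimes j})\to X$ is a projective bundle.
\item[(c)] The kernel of $\Br(F)\to\Br(F(X))$ is generated by $[A]$. The class of $\OO(i)$ is defined over $F$ if and only if $i[A]=0$, and the class of $\OO(i,j)$ on $X\times X$ is defined over $F$ if and only if $(i+j)[A]=0$, see \cite[\S5.4]{GS}.
\item[(d)] For a central simple $F$-algebra $D$ we have $\ind(D_{F(X)})=\gcd_j\ind(D\otimes A^{\otimes j})$, see \cite{SvdB}.
\end{enumerate}
Recall also that $\Pic(Z)\to\Pic(\overline Z)$ is injective for every projective geometrically integral variety $Z$.

\section{The filtration modulo \texorpdfstring{$p$}{p} for a generic algebra}

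In this section we compute the image of the topological filtration in the Grothendieck ring of the split form modulo $p$, and deduce the first part of Theorem \ref{main_SB}.

\begin{notation}\label{notation}
Put $N=p^n$ with $n\geq2$. Let $D$ be a central division algebra of degree $N$ and exponent $N$ over a field $k$. Such an algebra exists over a suitable extension of any given field: one can take the generic division algebra of degree $N$. Following \cite{Kar_indec}, we put
$$X_0=\SB(D),\qquad Y=\SB(D^{\otimes p}),\qquad F=k(Y),\qquad A=D_F,\qquad X=\SB(A).$$
By \S\ref{subsection:SB}(c) the exponent of $A$ is $p$. Each algebra $D^{\otimes(1+pj)}$ has index $N$, so $A$ is a division algebra by \S\ref{subsection:SB}(d). We set
$$\eta=c_1(\OO(p))\in\CH^1(X),\qquad\zeta=c_1(\OO(-1,1))\in\CH^1(X\times X).$$
The class $\eta$ generates $\CH^1(X)$.
\end{notation}

\begin{lemma}\label{lemma:generators}
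The ring $\CH^*(X)$ is generated by $\eta$ and the image of $\CH^*(X_0)$. The $\CH^*(X)$-module $\CH^*(X\times X)$ is generated by the powers of $\zeta$.
\end{lemma}
\begin{proof}
By \S\ref{subsection:SB}(b) and the projective bundle formula, $\CH^*(X_0\times Y)$ is generated as a $\CH^*(X_0)$-algebra by one divisor class. The restriction $\CH^*(X_0\times Y)\to\CH^*(X)$ to the generic fiber over $Y$ is surjective, and it sends this class to a multiple of $\eta$. This proves the first claim. The projection $\mathrm{pr}_1\colon X\times X\to X$ is a projective bundle and $\zeta$ has degree $1$ on its fibers, which proves the second one.
\end{proof}

Since $(1-\xi)^N\equiv1-\xi^N$ modulo $p$, we have
$$R:=\K_0(\overline X)/p=\Fp[\xi]/(\xi^N-1),\qquad S:=\K_0(\overline X\times\overline X)/p=R[u]/(u^N-1).$$
Here $\xi_1,\xi_2$ denote the two pullbacks of $\xi$, we identify $\xi$ with $\xi_1$, and $u=\xi_1^{-1}\xi_2$. The standard lifts of $\eta$ and $\zeta$ have the images
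$$y:=1-\xi^p=(1-\xi)^p\in R,\qquad z:=1-u\in S.$$
We have $y^{N/p}=0$ and $z^N=0$, and the monomials $y^az^b$ with $a<N/p$ and $b<N$ are linearly independent over $\Fp$.

\begin{proposition}\label{prop:filtration}
The image of $\tau^j(X)$ in $R$ is spanned by the $y^a$ with $a\geq j$. The image of $\tau^j(X\times X)$ in $S$ is spanned by the $y^az^b$ with $a+b\geq j$.
\end{proposition}
\begin{proof}
The exponent of $D$ is $N$, so $\ind(D^{\otimes i})$ is divisible by $p$ for $0<i<N$. By \S\ref{subsection:SB}(a), the image of $\K_0(X_0)$ in $R$ consists of scalars. A lift of a class in $\CH^{>0}(X_0)$ has rank zero. Hence its image in $R$ is zero.

By Lemma \ref{lemma:generators}, the group $\CH^*(X\times X)$ is generated by the classes $\eta^a\cdot\zeta^b$ and $x\eta^a\cdot\zeta^b$, where $x$ comes from a homogeneous element of $\CH^{>0}(X_0)$. The former have lifts that map to $y^az^b$, and the latter have lifts that map to zero. The second claim now follows from Lemma \ref{lemma:lifts}. The first claim is proved in the same way.
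\end{proof}

Composing $\varphi$ with the map induced on the associated graded rings, we obtain a homomorphism of graded rings
$$\sigma_0\colon\CH^*(X)\to\Fp[y]/(y^{N/p}),\qquad\deg y=1.$$
It sends $\eta$ to $y$ and vanishes on the image of $\CH^{>0}(X_0)$.

\begin{lemma}\label{lemma:torsion}
For $n\leq a<N$ there is a class $x_a\in\CH^a(X_0)$ such that $t_a:=\eta^a-(x_a)_F$ vanishes in $\CH^a(\overline X)$.
\end{lemma}
\begin{proof}
Let $h\in\CH^1(\overline X)$ be the hyperplane class, and let $k'/k$ be an extension of degree $N$ that splits $D$. Let $c\in\CH^a(X_0)$ be the pushforward of the class of a linear subspace of codimension $a$ in $(X_0)_{k'}$. Then $c$ restricts to $p^nh^a$, while $\eta^a$ restricts to $p^ah^a$. We take $x_a=p^{a-n}c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_SB}(1)]
The class $t=t_n$ vanishes over $\overline F$, so it is torsion. We have $\sigma_0(t^m)=y^{mn}$, which is non-zero for $mn<N/p$.
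\end{proof}

\section{Divided powers in the endomorphism ring}

In this section we compute the composition of correspondences on $S$ and finish the proof of Theorem \ref{main_SB}. We keep Notation \ref{notation}.

Juxtaposition always denotes the usual commutative product of $S$. We introduce a second, $R$-bilinear product $\odot$ on $S$ by
$$u^i\odot u^j=\delta_{ij}\,u^j\qquad\text{for } i,j\in\Z/N.$$
It is the pointwise product if we view elements of $S$ as $R$-valued functions on $\Z/N$.

\begin{lemma}\label{lemma:composition}
Let $P,Q$ be polynomials over $\Fp$ and let $\alpha,\alpha'\in\Fp[u]/(u^N-1)$. Then
$$\bigl(Q(\xi)\alpha'\bigr)\circ\bigl(P(\xi)\alpha\bigr)=\bigl(P(\xi)\,Q(\xi u)\,\alpha\bigr)\odot\alpha'.$$
\end{lemma}
\begin{proof}
The Euler characteristic of $\OO(-l)$ on $\PP^{N-1}$ is $1$ for $l=0$ and $0$ for $0<l<N$. Since $\xi^N=1$ in $R$, the induced map $\chi\colon R\to\Fp$ sends $\xi^l$ to $1$ if $N$ divides $l$ and to $0$ otherwise.

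By linearity we may assume that $P=\xi^r$, $Q=\xi^s$, $\alpha=u^i$ and $\alpha'=u^j$. The left-hand side is then
$$(\xi_1^{s-j}\xi_2^j)\circ(\xi_1^{r-i}\xi_2^i)=\chi(\xi^{i+s-j})\,\xi_1^{r-i}\xi_2^j=\delta_{i+s,j}\,\xi^{r+s}u^j,$$
and this is equal to $(\xi^{r+s}u^{i+s})\odot u^j$.
\end{proof}

Put $\beta_b=z^{N-1-b}$ for all integers $b<N$. Thus $z\beta_b=\beta_{b-1}$, and $\beta_b=0$ for $b<0$.

\begin{lemma}\label{lemma:binomial}
Let $b,c\geq0$ and $b+c<N$. Then $\beta_b\odot\beta_c-\binom{b+c}{b}\beta_{b+c}$ is an $\Fp$-linear combination of the $\beta_l$ with $l<b+c$.
\end{lemma}
\begin{proof}
In $\Fp[[u]]$ we have $(1-u)^{N-1-b}=(1-u^N)(1-u)^{-1-b}$. Comparing the coefficients of $u^j$ for $j<N$, we obtain
$$\beta_b=\sum_{j=0}^{N-1}B_b(j)\,u^j,\qquad\text{where }B_b(T)=\binom{T+b}{b}.$$
The polynomials $B_l$ form a $\Z$-basis of the ring of integer-valued polynomials, and $B_l$ has leading term $T^l/l!$. Hence $B_bB_c-\binom{b+c}{b}B_{b+c}$ is an integral linear combination of the $B_l$ with $l<b+c$. It remains to evaluate at $T=0,\dots,N-1$.
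\end{proof}

Let $V^e\subset S$ be the span of the elements $y^a\beta_b$ with $a-b\geq e$. By Proposition \ref{prop:filtration}, this is the image of $\tau^{N-1+e}(X\times X)$. Consequently $V^e\circ V^{e'}\subset V^{e+e'}$, and $\varphi$ induces a surjective homomorphism of rings under composition
$$\sigma\colon\End(M(X))=\CH^{N-1}(X\times X)\to V^0/V^1.$$
The classes of $y^a\beta_a$ for $0\leq a<N/p$ form a basis of $V^0/V^1$.

\begin{proposition}\label{prop:divided}
The linear map $\Gamma_{N/p}\to V^0/V^1$ given by $w^{[a]}\mapsto y^a\beta_a$ is an isomorphism of rings.
\end{proposition}
\begin{proof}
Let $0\leq a,c<N/p$, so that $a+c<N$. We have
$$1-(\xi u)^p=y+\xi^p(1-u^p)=y+(1-y)z^p.$$
Therefore, Lemma \ref{lemma:composition} gives
$$(y^c\beta_c)\circ(y^a\beta_a)=\sum_{i=0}^c\binom ci\,y^{a+c-i}(1-y)^i\,\bigl(\beta_{a-pi}\odot\beta_c\bigr).$$
The $i$-th summand is zero if $a<pi$. Otherwise, by Lemma \ref{lemma:binomial}, it is a combination of elements $y^r\beta_l$ with $r\geq a+c-i$ and $l\leq a+c-pi$, so it lies in $V^{(p-1)i}$. Hence only $i=0$ contributes modulo $V^1$, and the same lemma shows that
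$$(y^c\beta_c)\circ(y^a\beta_a)\equiv\binom{a+c}{a}y^{a+c}\beta_{a+c}\mod V^1.$$
The right-hand side vanishes for $a+c\geq N/p$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_SB}(2) and (3)]
By Proposition \ref{prop:divided} we may view $\sigma$ as a surjection onto $\Gamma_{p^{n-1}}$. Let $n\leq a<p^{n-1}$. The class $t_a\cdot\zeta^{N-1-a}$ belongs to $\NN(X)$ by Lemma \ref{lemma:torsion}. It has a lift that maps to $y^a\beta_a$, because a lift of $x_a$ maps to zero. Thus its image under $\sigma$ is $w^{[a]}$.

Put $i_0=\lceil\log_pn\rceil\leq n-1$. In $\Gamma_{p^{n-1}}$ we have
$$\prod_{i=i_0}^{n-2}\bigl(w^{[p^i]}\bigr)^{p-1}=\lambda\,w^{[p^{n-1}-p^{i_0}]},$$
where $\lambda$ is a multinomial coefficient. It is prime to $p$ by Kummer's theorem, since no carries occur when the exponents are added in base $p$. All $(p-1)(n-1-i_0)$ factors lie in $\sigma(\NN(X))$, which proves (2).

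The variety $X'$ is the projectivized tangent bundle of $X$, so $M(X')\cong\bigoplus_{i=0}^{N-2}M(X)(i)$. Let $f$ be the endomorphism whose components $M(X)(i)\to M(X)(i+n)$ are equal to $\Delta_*(t)$ for $0\leq i\leq N-2-n$, and whose other components are zero. Then $f\in\NN(X')$. If $mn<p^{n-1}$, then $mn\leq N-2$, and the component $M(X)\to M(X)(mn)$ of $f^m$ is $\Delta_*(t^m)$. It is non-zero by (1).
\end{proof}

\begin{remark}
For $a\geq1$ the class $\eta^a\cdot\zeta^{N-1-a}$ becomes divisible by $p$ over $\overline F$, and $\sigma$ factors through the Chow group modulo $p$. The same argument therefore gives $\nu_p(X)>(p-1)(n-1)$.
\end{remark}

\section{Growth of the exponent for generically split varieties}

In this section we prove Theorem \ref{main_growth}. We begin with the upper bound. Let $\Lambda$ be $\Z$ or $\Fp$, and write $\CH_\Lambda^*=\CH^*\otimes\Lambda$.

\begin{proposition}\label{prop:upper}
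Let $X$ be a generically split projective homogeneous variety. Denote by $\TT\subset\CH^*_\Lambda(X)$ and $\mathfrak K\subset\CH^*_\Lambda(X\times X)$ the kernels of the restriction to $\overline F$. Then a composition of $m$ elements of $\mathfrak K$ lies in $\TT^m\cdot\CH_\Lambda^*(X\times X)$.
\end{proposition}
\begin{proof}
The group $G$ splits over $F(X)$. It is of inner type since $F$ is algebraically closed in $F(X)$. As $X$ is smooth and the variety of Borel subgroups is complete, $G$ also splits over the residue field of every point $x\in X$. Hence $\CH_\Lambda^*(X_{F(x)})$ has the Schubert basis and can be identified with $\CH^*_\Lambda(\overline X)$.

Choose homogeneous classes $b_1,\dots,b_r\in\CH^*_\Lambda(X\times X)$ that restrict to the Schubert basis on the generic fiber of $\mathrm{pr}_1$. By the K\"unneth formula for $\overline X\times\overline X$, their images form a basis of $\CH^*_\Lambda(\overline X\times\overline X)$ over $\CH^*_\Lambda(\overline X)$, and they restrict to the Schubert basis on every fiber of $\mathrm{pr}_1$. The latter property implies that the $b_i$ generate the $\CH^*_\Lambda(X)$-module $\CH^*_\Lambda(X\times X)$. Indeed, let $V\subset X$ be an integral closed subvariety. By the localization sequence, a cycle on $V\times X$ differs from a $\Lambda$-combination of the classes $[V]\cdot b_i$ by a cycle supported over a proper closed subset of $V$, and we conclude by induction on $\dim V$.

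It follows that an element $\sum x_i\cdot b_i$ lies in $\mathfrak K$ if and only if all $x_i$ lie in $\TT$. This is the case $m=1$. Now let $f=\sum x_i\cdot b_i$ with $x_i\in\TT^m$, and let $g\in\mathfrak K$. By \eqref{eq:linear} we have $g\circ f=\sum x_i\cdot(g\circ b_i)$, where $g\circ b_i\in\mathfrak K$. This gives the induction step.
\end{proof}

For the lower bounds we need two well-known facts on the degrees of closed points. The second one goes back to Hirzebruch's computation of the Todd denominators, cf.\ \cite{ELW}.

\begin{lemma}\label{lemma:index}
Let $F$ be the field of iterated Laurent series over $\mathbb C$ in variables $a_{ij}$, where $1\leq i\leq m$ and $1\leq j\leq r$. If a finite extension $L/F$ makes all the Pfister forms $\pi_i=\langle\!\langle a_{i1},\dots,a_{ir}\rangle\!\rangle$ isotropic, then $2^m$ divides $[L:F]$.
\end{lemma}
\begin{proof}
The field $L$ is henselian with residue field $\mathbb C$, so its square classes are determined by their valuations modulo $2$. Hence a Pfister form whose slots are independent in $L^\times/L^{\times2}$ is anisotropic. Thus, for every $i$, some non-empty product of the $a_{i1},\dots,a_{ir}$ is a square in $L$. These $m$ products are independent in $F^\times/F^{\times2}$, so $L$ contains an extension of $F$ of degree $2^m$.
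\end{proof}

\begin{lemma}\label{lemma:todd}
Let $Z$ be a smooth projective variety over a field of characteristic zero. Suppose that the degrees of all its closed points are divisible by $2^m$. Then every element of $\tau^{\dim Z-m+1}(Z)$ has even Euler characteristic.
\end{lemma}
\begin{proof}
By resolution of singularities and Lemma \ref{lemma:lifts}, this group is generated by the pushforwards of $[\OO_V]$ along morphisms $V\to Z$, where $V$ is smooth projective of pure dimension $e<m$. The Chern numbers of $V$ are degrees of zero-cycles, so they are divisible by $2^m$. The denominator of the $e$-th Todd polynomial is $\prod_\ell\ell^{\lfloor e/(\ell-1)\rfloor}$, where $\ell$ runs over the primes \cite[Lemma 1.7.3]{Hirzebruch}. By the Riemann--Roch theorem, $\chi(\OO_V)$ is divisible by $2^{m-e}$.
\end{proof}

Take $r=3$ in Lemma \ref{lemma:index}. Let $Q_i$ be the quadric of a $7$-dimensional subform of $\pi_i$, and put $Z=Q_1\times\dots\times Q_m$. The form $\pi_i$ is hyperbolic over $F(Q_i)$ and over $L_i=F(\sqrt{a_{i1}})$, so $Q_i$ splits over both fields. In particular, $Z$ is generically split of dimension $5m$. Choose a smooth plane section $C_i\subset Q_i$ and a line $\ell_i\subset(Q_i)_{L_i}$, and put
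$$s_i=[C_i]-N_{L_i/F}[\ell_i]\in\CH_1(Q_i),$$
where $N_{L_i/F}$ is the pushforward. This class vanishes over $\overline F$, where a conic is rationally equivalent to twice a line. It is the familiar torsion class on a Pfister neighbor, see \cite{Kar_quadrics,Rost}.

\begin{lemma}\label{lemma:product}
The class $s=s_1\times\dots\times s_m\in\CH_m(Z)$ is non-zero.
\end{lemma}
\begin{proof}
The lift $[\OO_{C_i}]-N_{L_i/F}[\OO_{\ell_i}]$ of $s_i$ has Euler characteristic $1-2=-1$. Hence $s$ has a lift with Euler characteristic $(-1)^m$. If $s$ were zero, this lift would belong to $\tau^{\dim Z-m+1}(Z)$, contradicting Lemmas \ref{lemma:index} and \ref{lemma:todd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_growth}]
(1) For $\Lambda=\Fp$ we have $\TT\subset\CH_\Lambda^{\geq1}(X)$. For $\Lambda=\Z$ we have $\TT\subset\CH^{\geq2}(X)$, since $\Pic(X)$ injects into $\Pic(\overline X)$. Both bounds follow from Proposition \ref{prop:upper}.

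(2) We may assume that $m=\lfloor d/6\rfloor\geq1$. Let $g_i\in\CH_{5m+1}(Z\times Z)$ be the external product of the correspondence $[Q_i]\times s_i$ on $Q_i$ with the diagonals of the other factors. Each $g_i$ vanishes over $\overline F$, and
$$g_1\circ\dots\circ g_m=[Z]\times s.$$
This class is non-zero by Lemma \ref{lemma:product}, as its pullback along the diagonal is $s$.

Let $H$ be the hyperplane class of $\PP^m$, and put $e_i=H^i\times H^{m+1-i}\in\CH_{m-1}(\PP^m\times\PP^m)$ for $1\leq i\leq m$. Then $e_j\circ e_i=0$ unless $j=i-1$, and $e_1\circ\dots\circ e_m=H^m\times H^m$ is the class of a rational point. The sum $f=\sum_ig_i\times e_i$ has dimension $6m$, so it belongs to $\NN(Z\times\PP^m)$. We obtain
$$f^m=(g_1\circ\dots\circ g_m)\times(H^m\times H^m)\neq0.$$
The variety $X=Z\times\PP^m\times\PP^{d-6m}$ is generically split of dimension $d$, and $M(Z\times\PP^m)$ is a direct summand of its motive. Hence $\nu(X)\geq m+1$.

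(3) Take $r=2$ and $m=d$ in Lemma \ref{lemma:index}. Let $C_i$ now denote the conic of a ternary subform of $\pi_i$, choose a closed point $P_i\in C_i$ of degree $2$, and put $X=C_1\times\dots\times C_d$. This variety is generically split. Let $f_i\in\End(M(X))$ be the external product of the correspondence $[C_i]\times[P_i]$ with the diagonals of the other factors. Over $\overline F$ the class $f_i$ is divisible by $2$. The pullback of $f_1\circ\dots\circ f_d$ along the diagonal is the zero-cycle $[P_1]\times\dots\times[P_d]$ of degree $2^d$, which is not divisible by $2$ in $\CH_0(X)$ by Lemma \ref{lemma:index}. Thus $\nu_2(X)\geq d+1$, and equality holds by (1).
\end{proof}

\end{document}
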